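\documentclass[amsmath,amssymb,aps,prl,twocolumn]{revtex4-1}

\begin{document}

\title{Instability and loss of superfluidity of separated dipolar filaments in free space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations with a few hundred particles indicate that hard-core dipolar bosons in three dimensions form small clusters, or separate filaments that are superfluid only along the field. We prove three inequalities for the same Hamiltonian that apply to arbitrarily large systems and do not assume weak coupling. First, at every dipolar strength and temperature, the fraction of particles between the filaments of an equilibrium lattice is bounded below by a power of the spacing. A crystal of widely separated filaments with Gaussian or exponential edges therefore does not exist, even at zero temperature. Second, a dilute gas of $k$-particle clusters is not the ground state once $k^2$ times the dipolar length exceeds the sum of the cluster and core diameters. Third, at positive temperature, filaments that are isolated from each other over seven thermal lengths have zero superfluid fraction in the thermodynamic limit, also along the field.
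\end{abstract}

\maketitle

A superfluid that breaks translation symmetry has to meet two opposite demands. Spatial order localizes the particles, while frictionless flow needs them to move across the sample \cite{leggett}. The compromise can depend on direction. In the extreme case of a sliding phase, the stiffness is finite along some axes and zero along the others \cite{ohern}.

Dipolar gases are a natural setting for this competition. They form self-bound droplets \cite{schmitt} and trapped supersolids \cite{supersolids}, and filaments appear in recent simulations of polar molecules \cite{jung}. In the absence of a trap, Cinti, Cappellaro, Salasnich and Macr\`i \cite{cinti} found by path-integral Monte Carlo a cluster phase (CP) and a filament phase (FP). The filaments have a Gaussian profile \cite{cinti,macri}. They are superfluid along the field up to about $0.8\,T_0$, where $T_0$ is the ideal-gas critical temperature, and show no transverse response. With a soft core, later simulations found both insulating and supersolid arrays, in traps \cite{cb} and in the bulk \cite{kora}. Reference \cite{kora} reports an insulating lattice of filaments at any density when the core is small, and leaves open whether independent superfluid filaments exist in the thermodynamic limit. These bulk studies used at most $648$ particles.

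There are reasons to doubt that such structures persist in large systems. Classical dipolar chains aggregate \cite{tao}, helped by their thermal fluctuations \cite{halsey}. Extended mean-field theory favours a single droplet in free space \cite{baillie}. A single one-dimensional Bose gas loses its equilibrium superfluid response beyond a thermal length \cite{carusotto}. None of these arguments controls an array of strongly correlated quantum filaments with long-range coupling, and we know of no exact result for that problem.

In this Letter we derive exact restrictions on the FP and the CP from the many-body Hamiltonian. They concern the stability of filament arrays, the stability of clusters, and the superfluid fraction at finite temperature. The proofs are given in the Supplemental Materials.

We use the model of Ref.~\cite{cinti}, in units where $\hbar$, $k_B$, the mass and the core diameter $r_0$ equal one:
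\begin{equation}\label{ham}
H=-\frac12\sum_i\nabla_i^2+\sum_{i<j}V(\mathbf r_i-\mathbf r_j).
\end{equation}
The potential is infinite for $r<1$, and otherwise
\begin{equation}\label{pot}
V(\mathbf r)=U\,\frac{1-3\cos^2\theta}{r^3}=-U\,\partial_z^2\frac1r ,
\end{equation}
where $U=3a_d>0$ and $a_d$ is the dipolar length. In a periodic cube of side $L$, Eq.~(\ref{pot}) is replaced by its Ewald sum $4\pi UL^{-3}\sum_{\mathbf q\ne0}(q_z^2/q^2)e^{i\mathbf q\cdot\mathbf r}$. In both cases $\nabla^2V=0$ outside the core.

Let $\Gamma$ be a state in the periodic cube that commutes with the particle number. We write $N$ for its mean particle number, $n=N/L^3$ for its density and $S$ for its entropy. Its grand potential is $\Omega[\Gamma]=\langle H\rangle-\mu N-TS$, and $\Omega_{\rm eq}$ is the minimum over all states. A sequence of states at fixed density is in equilibrium if $\Omega[\Gamma]-\Omega_{\rm eq}=o(L^3)$. This includes the symmetry-broken states selected by a vanishing pinning field.

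We begin with the filaments. Take $M\ge2$ vertical axes, in any arrangement, at mutual distances of at least $d$. Surround them by tubes of radius $w=(d-g)/2$, where the gap satisfies $4\le g<d$. Let $\eta$ be the mean fraction of particles outside the tubes, $\nu=N/(ML)$ the line density, and $e_K$ an upper bound on the kinetic energy per particle. We call the filaments \emph{continuous} if a slice of a tube of height $d$ holds fewer than $\nu d/2$ particles with probability at most $1/14$, on average over tubes and heights. They may be thin or thick, liquid or solid, and correlated in any way.

Our main result is that \emph{for all $U>0$, $T\ge0$ and $\mu$, every state with continuous filaments obeys}
\begin{equation}\label{main}
\frac{\Omega[\Gamma]-\Omega_{\rm eq}}{N}\ge c\,\frac{g^6}{d^{24}}
-C\eta\Big(\ln\frac e\eta+T\ln\frac2n\Big),
\end{equation}
\emph{provided $L/d$ exceeds an absolute constant. Here $c>0$ depends only on $U$ and $e_K$, and $C$ only on $U$, $\mu$ and $T$.}

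The proof combines Earnshaw's theorem \cite{earnshaw} with a variational van der Waals attraction, in the spirit of Lieb and Thirring \cite{lt}. Since $V$ is harmonic, shifting whole filaments in random directions costs no energy on average. The uncertainty principle prevents the force between neighbouring filaments from being insensitive to these shifts. Letting the particles respond to that force then gains an extensive energy. The only price is paid by the particles between the tubes. A trap would supply a restoring force, so trapped droplet crystals are not affected.

In equilibrium the left side of Eq.~(\ref{main}) tends to zero. Continuity implies $\nu d\ge13/14$, so a square or triangular lattice of spacing $d$ has $n\ge13/(14d^3)$. Any such equilibrium lattice therefore has
\begin{equation}\label{leak}
\eta\ge c'\,\frac{g^6}{d^{24}\ln d},
\end{equation}
with $c'>0$ depending only on $U$, $e_K$, $\mu$ and $T$. For $d\ge12$ we may take $g=d/3$. A fraction at least of order $1/(d^{18}\ln d)$ of the particles then lies farther than $d/3$ from every axis.

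This excludes widely separated filaments with sharp edges. Suppose the fraction of particles beyond a distance $w\ge R_f$ is at most $e^{-(w-R_f)/\lambda_f}$, for a filament radius $R_f$ and an edge width $\lambda_f$. Gaussian profiles satisfy such a bound. Equation (\ref{leak}) with $g=4$ gives
\begin{equation}\label{touch}
d-2R_f\le C'\ln d ,
\end{equation}
where $C'$ depends only on $c'$ and $\lambda_f$. Whatever their thickness, such filaments must touch up to a logarithmic margin. In particular, a lattice of filaments with a given profile cannot be diluted indefinitely.

We turn to the clusters. Let $E_k$ be the ground-state energy of $k$ particles in infinite space. Suppose it belongs to a bound state whose size has finite moments, as is the case below the break-up threshold \cite{agmon}. Define its outer radius by $R_k^2=\langle\max_i|\mathbf r_i-\mathbf X|^2\rangle$, where $\mathbf X$ is the centre of mass. \emph{Then}
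\begin{equation}\label{cluster}
k^2a_d>1+2R_k\quad\Longrightarrow\quad E_{Jk}<JE_k
\end{equation}
\emph{for all sufficiently large $J$.} The energy per particle of a dilute gas of these clusters, $E_k/k$, can thus be lowered by merging them.

For $k=1$ the condition reads $a_d>1$, not far from the mean-field threshold $a_d\approx0.7$ \cite{cinti}. It weakens quickly as $k$ grows. The CP snapshot in Fig.~2 of Ref.~\cite{cinti} has $a_d=6$. At this coupling Eq.~(\ref{cluster}) covers every cluster with $k\ge2$ and $R_k<11.5$, which is more than half the side of that simulation box. At $a_d=3$ it covers five-particle clusters with $R_k<37$. A cluster can escape only if its size is at least of order $k^2a_d$.

Finally we consider superfluidity in the canonical ensemble at $T>0$. The superfluid fraction is $f_s^{(i)}=TL^2\langle W_i^2\rangle/N$, where $W_i$ is the integer winding number along $i=x,y,z$ \cite{pollock}. Tile the horizontal plane by convex polygons with at most six neighbours each, for instance one around each filament. Cut the resulting columns at common heights into blocks of height $\ell$. Let $N_B$ be the number of blocks, $D$ their largest diameter, and $m=\lfloor L/D\rfloor$.

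Fix a line density $\bar\nu$. A block is \emph{isolated} if no world line touches its vertical faces and its particle number, averaged over imaginary time, is at most $\bar\nu\ell$. A configuration is \emph{decoupled} if, in every self-avoiding chain of $m$ face-adjacent blocks, at least half are isolated. Let $P_c$ be the probability that a configuration is not decoupled. \emph{If $\ell\ge7\xi$, where $\xi=2\bar\nu/T$, then in all three directions}
\begin{equation}\label{fs}
f_s^{(i)}\le4\big(P_c+N_B\,2^{-m/2}\big)^{1/2}.
\end{equation}
The bound does not involve the interaction, and it also holds with a bounded pinning field. The tiling may be chosen for each configuration from a fixed list, at the price of multiplying $N_B$ by the length of the list.

For blocks of bounded size the second term vanishes exponentially in $L$. Decoupled filaments therefore lose $f_s^{(z)}$ together with the transverse response. A finite rate of exchange between them is allowed: $P_c\to0$ whenever any $j$ given blocks all fail to be isolated with probability at most $512^{-j}$. The simulations of Refs.~\cite{cinti,macri} with $N=100$ and $n=10^{-2}$ have $L\approx21.5$ and about $25$ particles per filament. At $T=0.8\,T_0\approx0.12$ this line density gives $\xi\approx19$, and $\xi$ grows on cooling. The longitudinal response was thus measured in a box at most about one thermal length long.

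In summary, we have shown that widely separated filaments with sharp edges do not form an equilibrium lattice, that compact clusters merge, and that decoupled filaments are not superfluid at positive temperature in the thermodynamic limit. The results have limits. We have not evaluated $c$, and the exponent in Eq.~(\ref{main}) is unlikely to be optimal, so that inequality does not decide the stability of the particular array of Ref.~\cite{cinti}, whose spacing is about $11$. It does not cover liquids of wandering filaments, or the $r^{-12}$ core of Refs.~\cite{cb,kora}, which is not harmonic. Equation (\ref{cluster}) concerns the dilute limit. We expect the true low-density state at strong coupling to be one macroscopic condensed domain, but we have not proved this.

\clearpage
\widetext
\begin{center}
\textbf{\large Supplemental Materials: Instability and loss of superfluidity of separated dipolar filaments}
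\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

The first four sections prove Eq.~(\ref{main}), and the last two prove Eqs.~(\ref{cluster}) and (\ref{fs}). We write $\mathbf r_{ij}=\mathbf r_i-\mathbf r_j$. The constants $c,C>0$ may change from line to line.

The Ewald sum differs from Eq.~(\ref{pot}) by $UL^{-3}$ times a smooth function of $\mathbf r/L$, so $|\nabla^pV|\le C_pUr^{-3-p}$. For points at mutual distances of at least $1/2$, comparison with an integral gives
\begin{equation}\label{pack}
\sum_{j:\ r_{ij}\ge s}|\nabla^pV(\mathbf r_{ij})|\le C_pU s^{-p},\qquad p\ge1,\quad s\ge\tfrac12 .
\end{equation}
The hard core also implies $n\le6/\pi<2$.

\subsection{Removal of the particles between the filaments}

Choose smooth functions $\chi,\tilde\chi$ with $\chi^2+\tilde\chi^2=1$ and $|\nabla\chi|^2+|\nabla\tilde\chi|^2\le C$. We require $\chi=1$ in the tubes, and that the support of $\chi$ lie inside the open tubes of radius $w+g/4$.

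We apply localization in Fock space \cite{hls}. The isometry $\psi\mapsto\chi\psi\oplus\tilde\chi\psi$ lifts to an isometry from Fock space into the tensor product of two Fock spaces. Let $\Gamma_1$ and $\tilde\Gamma$ be the two marginals of the image of $\Gamma$. The positions in $\Gamma_1$ are obtained from those in $\Gamma$ by keeping each particle independently with probability $\chi^2$, so the hard core is respected. Writing $K$ for kinetic energies, the product rule and subadditivity of the entropy give
\begin{equation}\label{ims}
\tilde N\le\eta N,\qquad K_1+\tilde K\le K+C\eta N,\qquad S\le S_1+\tilde S .
\end{equation}
If $\eta=0$ nothing is removed, so let $\eta>0$.

At $T=0$ we use $\tilde K\ge0$. At $T>0$ we compare $\tilde\Gamma$ with the ideal Bose gas of fugacity $\zeta=\eta n/4<1/2$:
\begin{equation}\label{ideal}
\tilde K-T\tilde S\ge T\tilde N\ln\zeta+T\sum_{\mathbf q}\ln\big(1-\zeta e^{-q^2/2T}\big)
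\ge-T\eta N\ln\frac4{\eta n}-CT(1+T^{3/2})\eta N .
\end{equation}

For the potential energy we use Onsager's smearing \cite{onsager}. Given a set $A$ of particles, let $\varrho_A$ be the density obtained by spreading each of them uniformly over a ball of diameter one. The balls are disjoint. By the mean value property, for any two sets $A$ and $B$,
\begin{equation}
\sum_{i\in A,\ j\in B,\ i\ne j}V(\mathbf r_{ij})=4\pi U\langle\varrho_A,\mathcal R\varrho_B\rangle+O(U|A|).
\end{equation}
Here $\mathcal R$ is the Fourier multiplier $q_z^2/q^2$, set to zero at $\mathbf q=0$, and the last term removes the self-energies. The Calder\'on--Zygmund inequality states that $\mathcal R$ has norm at most $Cp$ on $L^p$ of the torus for $p\ge2$ \cite{grafakos}. By scaling, the constant does not depend on the size of the torus.

Removing a set $A$ from a configuration of $\hat N$ particles therefore changes the potential energy by at most $CUp\,|A|^{1-1/p}\hat N^{1/p}$. By H\"older's inequality the mean change is at most $CUp\,\eta^{1-1/p}N$. We take $p=2+\ln(1/\eta)$ and combine this with Eqs.~(\ref{ims}) and (\ref{ideal}):
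\begin{equation}\label{step1}
\Omega[\Gamma_1]\le\Omega[\Gamma]+CN\eta\Big(\ln\frac e\eta+T\ln\frac2n\Big),\qquad K_1\le(e_K+C)N .
\end{equation}
The constant in the second inequality is absolute. No particle within distance $w$ of an axis has been removed.

From now on ``tube'' means the enlarged tube of radius $w+g/4$. These tubes contain all particles of $\Gamma_1$ and are at least $g/2\ge2$ apart. In the next three sections the constants depend only on $U$ and $e_K$.

\subsection{Rearrangement at no cost}

Translate the content of tube $a$ by a vector $\mathbf s$. As long as the tubes stay more than a unit distance apart, this is an isometry that preserves the hard core, the particle number, the entropy and the kinetic energy. The potential energy is a harmonic function of $\mathbf s$.

Suppose axis $a$ is farther than $d$ from all other axes. The translations that keep this property form a proper open subset of the torus. By the minimum principle, some point on the boundary of the component containing $\mathbf s=0$ has an energy no larger than the initial one. Move the tube there. Its axis is now at distance exactly $d$ from another axis, and no existing pair at distance $d$ has been separated.

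After at most $M$ moves we reach a state $\Gamma_2$ with
\begin{equation}\label{step2}
\Omega[\Gamma_2]\le\Omega[\Gamma_1],\qquad K_2=K_1\le CN,
\end{equation}
in which every tube $a$ has a partner $b(a)$ whose axis is at distance exactly $d$. All axes remain at least $d$ apart, so each tube is the partner of at most six others. Continuity still holds, because it is an average over heights. We write $a_i$ for the tube of particle $i$, and $b_i=b(a_i)$.

\subsection{Lower bound on the force gradient between filaments}

Let $P$ be the probability density of the positions in $\Gamma_2$, and set $u_j=|\nabla_j\ln P|$. Integrals include a sum over the particle number. The Cauchy--Schwarz inequality, applied to the spectral decomposition of $\Gamma_2$, gives
\begin{equation}\label{fisher}
\Big\langle\sum_ju_j^2\Big\rangle=4\int\sum_j|\nabla_j\sqrt P|^2\le8K_2 .
\end{equation}

We shall move only particles that are not close to a hard-core contact. Let $\vartheta$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<\kappa\le1/2$ define
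\begin{equation}
\theta_i=\prod_{j\ne i}\vartheta\Big(\frac{r_{ij}-1}{\kappa}\Big),\qquad
\mathbf f_i=\sum_{j\in b_i}\nabla\partial_zV(\mathbf r_{ij}),\qquad
Q=\Big\langle\sum_i\theta_i|\mathbf f_i|^2\Big\rangle .
\end{equation}
The function $\sqrt P$ vanishes for $r_{ij}<1$. We apply the Poincar\'e inequality in $\mathbf r_i$ on the shell $1<r_{ij}<1+2\kappa$ and sum over $i$ and $j$. Each particle has a bounded number of neighbours within distance $2$, so
\begin{equation}\label{contact}
\Big\langle\sum_i(1-\theta_i)\Big\rangle\le C\kappa^2K_2\le N/8 ,
\end{equation}
where the last step fixes $\kappa$ in terms of $e_K$. We claim that
\begin{equation}\label{Q}
Q\ge cN/d^{12}.
\end{equation}

Consider the $2\times3$ matrix $G_{\alpha\beta}=\partial_\alpha\partial_\beta\partial_zV$, with $\alpha\in\{x,y\}$ and $\beta\in\{x,y,z\}$. We have $G_{\alpha z}=\partial_\alpha\partial_z^2V$ and, by harmonicity, $G_{xx}+G_{yy}=-\partial_z^3V$. Thus $G=0$ would imply $\nabla\partial_z^2V=0$. In infinite space $\partial_z^2V=-24UP_4(\cos\theta)/r^5$. This function has no critical point, because the zeros of the Legendre polynomial $P_4$ are simple and lie in $(-1,1)$. By homogeneity $|G|\ge cr^{-6}$. The periodic correction is $O(UL^{-6})$, so the bound persists for $r\le3d$ when $L/d$ is large. The matrix $\omega=G/|G|^2$ then satisfies $|\omega|+|\nabla\omega|\le Cd^6$ for $2\le r\le3d$, and for $j\in b_i$
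\begin{equation}\label{one}
\sum_{\alpha,\beta}\omega_{\alpha\beta}(\mathbf r_{ij})\,\partial_{j,\alpha}f_{i,\beta}=-1 .
\end{equation}

Fix a tube $a$ and a height $z$. Let $A$ and $B$ be the sets of particles in tubes $a$ and $b(a)$ with heights in $[z,z+d]$. For $i\in A$ and $j\in B$ we have $2\le r_{ij}\le3d$. For these pairs set $m_{ij}=\theta_i/\max(|A|,|B|)$, and set $m_{ij}=0$ otherwise.

The weight $m_{ij}$ does not change when $\mathbf r_j$ moves horizontally within its tube, and $P$ vanishes near the wall of the tube. We can therefore multiply Eq.~(\ref{one}) by $m_{ij}P$ and integrate by parts in the horizontal coordinates of $\mathbf r_j$. This gives $\langle m_{ij}\rangle\le Cd^6\langle m_{ij}|\mathbf f_i|(1+u_j)\rangle$. Since $\sum_jm_{ij}\le\theta_i$ and $\sum_im_{ij}\le1$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{cs}
\Big\langle\sum_{i,j}m_{ij}\Big\rangle\le Cd^6
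\Big\langle\sum_{i\in A}\theta_i|\mathbf f_i|^2\Big\rangle^{1/2}
\Big\langle\sum_{j\in B}(1+u_j)^2\Big\rangle^{1/2}.
\end{equation}
On the other hand,
\begin{equation}\label{low}
\sum_{i,j}m_{ij}\ge\min(|A|,|B|)-\sum_{i\in A}(1-\theta_i).
\end{equation}

Now sum over $a$ and integrate over $z$ with weight $1/d$. Each particle is counted once in the sets $A$ and at most six times in the sets $B$. By continuity, $|A|$ and $|B|$ are both at least $\nu d/2$ with average probability at least $1-\frac1{14}-\frac6{14}=\frac12$. By Eqs.~(\ref{low}) and (\ref{contact}), the left side of Eq.~(\ref{cs}) adds up to at least
\begin{equation}
\frac{ML}{d}\cdot\frac{\nu d}{4}-\frac N8=\frac N8 .
\end{equation}
By Cauchy--Schwarz and Eq.~(\ref{fisher}), the right side adds up to at most $Cd^6(QN)^{1/2}$. This proves Eq.~(\ref{Q}).

\subsection{Energy gained by a correlated displacement}

Give each tube an independent, uniformly distributed unit vector $\mathbf e_a$. Set $\delta=g/8$ and displace the particles according to
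\begin{equation}\label{map}
\mathbf r_i\mapsto\mathbf r_i+\epsilon v_i\hat{\mathbf z}+\delta\,\mathbf e_{a_i},\qquad
v_i=\theta_i\,\mathbf f_i\cdot\mathbf e_{b_i},\qquad \epsilon=\lambda g^2 ,
\end{equation}
with $\lambda>0$ small. Locally, each $\theta_i$ depends on a bounded number of particles, and each particle enters a bounded number of the $\theta_i$. The product rule and Eq.~(\ref{pack}) with $s=g/2$ then give
\begin{equation}\label{vb}
|v_i|,\quad\sum_j|\nabla_jv_i|,\quad\sum_i|\nabla_jv_i|,\quad\sum_{i,j}|\nabla_l\nabla_jv_i|\ \le\ Cg^{-2}.
\end{equation}
These bounds hold for every value of the free index, and for all configurations in the tubes with distances of at least $1/2$. Let $v$ be the vector field $(v_i\hat{\mathbf z})_i$ on configuration space. By the Schur test, its Jacobian matrix obeys $\|\epsilon Dv\|\le C\lambda$.

We first check that the map respects the hard core. For small $\lambda$ we have $|\epsilon v_i|\le\kappa/4$. Two particles of one tube that are closer than $1+\kappa$ both have $v_i=0$. Any other pair in one tube stays more than a unit distance apart. Different tubes stay at least $g/2-2\delta\ge1$ apart.

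The map is also injective. Two allowed configurations with the same image differ by at most $\kappa/2\le1/4$ in each vertical coordinate. Hence Eq.~(\ref{vb}) holds on the segment joining them, and $\|\epsilon Dv\|<1$ forces them to coincide.

The map commutes with permutations. Transporting wave functions with the factor $\mathcal J^{-1/2}$, where $\mathcal J=\det(1+\epsilon Dv)$, therefore defines an isometry on bosonic hard-core states. It preserves the particle number and the entropy.

A wave function $\Psi$ acquires the kinetic energy
\begin{equation}
\frac12\int\Big|(1+\epsilon Dv)^{-\mathsf T}\Big(\nabla\Psi-\frac12\Psi\nabla\ln\mathcal J\Big)\Big|^2 .
\end{equation}
We have $\nabla_l\ln\mathcal J={\rm tr}[(1+\epsilon Dv)^{-1}\epsilon\nabla_lDv]$. The last bound in Eq.~(\ref{vb}) controls the trace norm of $\nabla_lDv$. So $\nabla_l\ln\mathcal J=\epsilon\nabla_l\,{\rm div}\,v+O(\lambda^2)$ for each $l$, and the first term is $O(\lambda)$. The new kinetic energy is thus $K_2$, plus a term linear in $v$, plus an error $O(\lambda^2(K_2+N))=O(\lambda^2N)$. The linear term has zero average over the $\mathbf e_a$.

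By Taylor's formula and Eq.~(\ref{pack}), the new potential energy is
\begin{equation}\label{taylor}
\Big\langle\sum_{i<j}V(\mathbf r_{ij}+\delta\mathbf e_{a_i}-\delta\mathbf e_{a_j})
+\epsilon\sum_iv_i\sum_{j\ne i}\partial_zV(\mathbf r_{ij}+\delta\mathbf e_{a_i}-\delta\mathbf e_{a_j})\Big\rangle+O(\lambda^2N).
\end{equation}
For a harmonic function $\phi$, averaging over a unit vector $\mathbf e$ gives exactly
\begin{equation}
\overline{\phi(\mathbf r-\delta\mathbf e)}=\phi(\mathbf r),\qquad
\overline{\mathbf e\,\phi(\mathbf r-\delta\mathbf e)}=-\frac\delta3\nabla\phi(\mathbf r).
\end{equation}
The first sum in Eq.~(\ref{taylor}) therefore averages to the original potential energy. In the second sum $v_i$ is odd in $\mathbf e_{b_i}$, so only the terms with $j\in b_i$ survive. They average to $-\epsilon\delta Q/3$.

By Eq.~(\ref{Q}), the average change of $\Omega$ is at most $N(-c\lambda g^3/d^{12}+C\lambda^2)$. We take $\lambda$ to be a small constant times $g^3/d^{12}$, which is admissible because $g^3/d^{12}<1$. Some choice of the $\mathbf e_a$ does at least as well as the average, so
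\begin{equation}
\Omega_{\rm eq}\le\Omega[\Gamma_2]-cNg^6/d^{24}.
\end{equation}
Together with Eqs.~(\ref{step1}) and (\ref{step2}), this proves Eq.~(\ref{main}).

\subsection{Merging of clusters}

We use a Jastrow state of the kind familiar from the dilute Bose gas \cite{dyson}, with whole clusters in place of particles. The bosonic ground-state energy equals the one without symmetry constraint \cite{ls}, so the trial state need not be symmetric.

Let $\psi$ be the real internal ground state of a cluster. Divide $Jk$ particles into $J$ clusters with centres $\mathbf X_a$ and instantaneous radii $\hat R_a=\max_{i\in a}|\mathbf r_i-\mathbf X_a|$. Put $\rho_{ab}=1+\hat R_a+\hat R_b$ and $\sigma=1+2R_k$. Let $\varphi$ be real, smooth, normalized and compactly supported, and take
\begin{equation}
\Psi=F\Psi_0,\qquad \Psi_0=\prod_a\Lambda^{-3/2}\varphi(\mathbf X_a/\Lambda)\,\psi_a,\qquad
F=\prod_{a<b}F_{ab},\qquad F_{ab}=h(|\mathbf X_a-\mathbf X_b|-\rho_{ab}).
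\end{equation}
Here $h(s)=(1+\sigma/s_0)\,s/(s+\sigma)$ for $0\le s\le s_0$, with $h=0$ below this interval and $h=1$ above it. The factor $F$ enforces the hard core between clusters. We set $J=\gamma\Lambda$ and let $\Lambda\to\infty$ at fixed $\gamma$, $s_0$ and $\varphi$.

Let $V_{ab}$ be the dipolar interaction between two clusters, and let $\langle\cdot\rangle_0$ be the average in $\Psi_0^2$. The eigenvalue equation for $\psi$ gives
\begin{equation}\label{en}
\langle\Psi,(H-JE_k)\Psi\rangle\le\frac{J}{2k\Lambda^2}\int|\varphi\nabla^2\varphi|
+\Big\langle\frac12|\nabla F|^2+F^2\sum_{a<b}V_{ab}\Big\rangle_0 .
\end{equation}
The vector $\mathbf t=\mathbf X_a-\mathbf X_b$ is independent of the internal coordinates. Its density is $\Lambda^{-3}\Pi(\mathbf t/\Lambda)$, where $\Pi$ is the autocorrelation of $\varphi^2$, and $\Pi\le\Pi(0)$.

Consider first the gradient term. With respect to the $3k$ coordinates of cluster $a$, the gradients of $|\mathbf t|$ and $\hat R_a$ are orthogonal, with squared norms $1/k$ and $1-1/k$. Hence
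\begin{equation}
\frac12|\nabla F|^2\le\sum_{a<b}(h'_{ab})^2+\frac12\sum_{a,b,c\ {\rm distinct}}h'_{ab}h'_{ac}.
\end{equation}
The triple sum has mean $O(J^3\Lambda^{-6})$. Minkowski's inequality gives $\langle(s+\rho_{ab})^2\rangle_0\le(s+\sigma)^2$, so
\begin{equation}\label{kin}
\langle(h'_{ab})^2\rangle_0\le\frac{4\pi\Pi(0)}{\Lambda^3}\int_0^{s_0}h'(s)^2(s+\sigma)^2ds
=\frac{4\pi\Pi(0)}{\Lambda^3}\,\sigma\Big(1+\frac\sigma{s_0}\Big).
\end{equation}

In the interaction term we use $0\le F_{ab}^2-F^2\le F_{ab}^2\sum(1-F_{a'b'}^2)$, where the sum runs over the other pairs. Each such pair contains a cluster other than $a$ and $b$. Integrating over its centre gives at most $C\Lambda^{-3}(\rho_{a'b'}+s_0)^3$. Integrating $|V_{ab}|F_{ab}^2$ over $\mathbf X_a$ then gives at most $C\Lambda^{-3}\ln\Lambda$. Replacing $F^2$ by $F_{ab}^2$ thus causes a total error $O(J^4\Lambda^{-6}\ln\Lambda)=o(1/\Lambda)$.

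The interaction $V_{ab}$ is a sum of $k^2$ terms $V(\mathbf t+\mathbf y)$ with $|\mathbf y|\le\rho_{ab}-1$. On a sphere $|\mathbf t|>|\mathbf y|$, the average of $1/|\mathbf t+\mathbf y|$ does not depend on $\mathbf y$, so the average of $V(\mathbf t+\mathbf y)$ is zero. Since $F_{ab}$ is radial in $\mathbf t$,
\begin{equation}
\int\Pi(\mathbf t/\Lambda)V(\mathbf t+\mathbf y)F_{ab}^2\,d^3t
=\int\big[\Pi(\mathbf t/\Lambda)-\Pi(0)\mathbf 1_{t<\Lambda}\big]V(\mathbf t+\mathbf y)F_{ab}^2\,d^3t .
\end{equation}
The bracket is $O(t/\Lambda)$, so the region $t<2\rho_{ab}$ contributes $O(\rho_{ab}^4/\Lambda)$. Outside that region $|V(\mathbf t+\mathbf y)|\le Ct^{-3}$. After rescaling $\mathbf t$ by $\Lambda$, dominated convergence gives
\begin{equation}\label{dip}
\Lambda^3\langle V_{ab}F_{ab}^2\rangle_0\to k^2\,{\rm p.v.}\!\int\Pi V
=4\pi Uk^2\int\frac{d^3q}{(2\pi)^3}\Big(\frac{q_z^2}{q^2}-\frac13\Big)\hat\Pi(\mathbf q)
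=-4\pi\Pi(0)\,k^2a_d(1-3\alpha).
\end{equation}
Here $\alpha$ is the mean of $q_z^2/q^2$ with the nonnegative weight $\hat\Pi$. It tends to zero when $\varphi$ is stretched along $z$.

Equations (\ref{en}), (\ref{kin}) and (\ref{dip}) give
\begin{equation}
\limsup_{\Lambda\to\infty}\Lambda\langle\Psi,(H-JE_k)\Psi\rangle\le
\frac{\gamma}{2k}\int|\varphi\nabla^2\varphi|
-2\pi\Pi(0)\gamma^2\Big[k^2a_d(1-3\alpha)-\sigma\Big(1+\frac\sigma{s_0}\Big)\Big].
\end{equation}
If $k^2a_d>\sigma$, we choose $\varphi$ and $s_0$ so that the bracket is positive, and then $\gamma$ so large that the right side is negative. This proves Eq.~(\ref{cluster}).

\subsection{Winding numbers at finite temperature}

We use an imaginary gauge field, following McBryan and Spencer \cite{ms} and Koma and Tasaki \cite{kt}. Let $\beta=1/T$. For every smooth real periodic vector field $\mathbf A$, the world lines obey
\begin{equation}\label{gd}
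\Big\langle\exp\sum_i\int_0^\beta\Big[\mathbf A(\mathbf r_i)\circ d\mathbf r_i-\frac12|\mathbf A(\mathbf r_i)|^2d\tau\Big]\Big\rangle\le1 ,
\end{equation}
where $\circ$ denotes the Stratonovich line integral.

To see this, first replace the hard core by a finite barrier. By the Feynman--Kac--It\^o formula, the left side equals ${\rm Tr}\,e^{-\beta(H-\mathcal D)}/{\rm Tr}\,e^{-\beta H}$, where $\mathcal D=\frac12\sum_i(\mathbf A\cdot\nabla_i+\nabla_i\cdot\mathbf A)$ generates a unitary group. H\"older's inequality bounds the trace norm of each Trotter product $(e^{-\beta H/p}e^{\beta\mathcal D/p})^p$ by ${\rm Tr}\,e^{-\beta H}$. The bound passes to the limit $p\to\infty$ by lower semicontinuity of the trace norm. Sending the barrier to infinity gives Eq.~(\ref{gd}).

For constant $\mathbf A$, Eq.~(\ref{gd}) shows that $Y=LW_i\sqrt{T/N}$ satisfies $\langle e^{sY}\rangle\le e^{s^2/2}$ for all real $s$. Hence ${\rm Prob}(|Y|>y)\le2e^{-y^2/2}$ and $\langle Y^4\rangle\le16$. By Cauchy--Schwarz,
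\begin{equation}\label{fw}
f_s^{(i)}=\langle Y^2\rangle\le4\,{\rm Prob}(\mathbf W\ne0)^{1/2}.
\end{equation}

In an isolated block $b$, the closed world lines cross every horizontal section the same net number of times $q_b$. Fix a set $\mathcal S$ of blocks and signs $s_b$. Consider the event that every $b\in\mathcal S$ is isolated and has $s_bq_b\ge1$. In Eq.~(\ref{gd}) take
\begin{equation}
\mathbf A=\frac T{\bar\nu}\sum_{b\in\mathcal S}s_b\,\chi_b^\perp(x,y)\,\chi_b^\parallel(z)\,\hat{\mathbf z}.
\end{equation}
The cutoffs are smooth, lie between $0$ and $1$, are supported in the block, and equal one except in a boundary layer whose width we send to zero.

On the event, the world lines keep a positive distance from the vertical faces. In the limit each block therefore contributes $T\ell|q_b|/\bar\nu$ to the line integral, and at most $\frac12(T/\bar\nu)^2\beta\bar\nu\ell=T\ell/(2\bar\nu)$ to the quadratic term. The exponent is then at least $|\mathcal S|\ell/\xi$. Fatou's lemma and a sum over the signs give
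\begin{equation}\label{blocks}
{\rm Prob}\big(\text{every $b\in\mathcal S$ is isolated and has }q_b\ne0\big)\le\big(2e^{-\ell/\xi}\big)^{|\mathcal S|}.
\end{equation}

We conclude with a Peierls count. Approximate the world lines by polygons in general position, closely enough that untouched vertical faces stay untouched and $\mathbf W$ and the $q_b$ are unchanged. The net numbers of crossings of the faces define a conserved integer flow on the graph of blocks. This flow decomposes into simple cycles along edges of nonzero flow. If $\mathbf W\ne0$, one of these cycles winds around the torus and so contains at least $m$ blocks. Every isolated block on it has $q_b\ne0$, since nothing flows through its vertical faces.

A decoupled configuration with $\mathbf W\ne0$ thus contains a chain of $m$ blocks, at least half of which are isolated with $q_b\ne0$. There are at most $N_B8^m$ chains, each with $2^m$ subsets. For $\ell\ge7\xi$, Eq.~(\ref{blocks}) gives
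\begin{equation}
{\rm Prob}(\mathbf W\ne0)\le P_c+N_B\big(512\,e^{-7}\big)^{m/2}\le P_c+N_B2^{-m/2}.
\end{equation}
With Eq.~(\ref{fw}) this proves Eq.~(\ref{fs}). A list of tilings is handled by a union bound. If any $j$ given blocks all fail to be isolated with probability at most $512^{-j}$, the same count gives $P_c\le N_B16^m512^{-m/2}=N_B2^{-m/2}$.

\end{document}
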